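\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Enstrophy defects of a singular vortex]{A short proof that viscous and
transport enstrophy defects differ in 2D flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The loss of enstrophy in a two-dimensional ideal flow can be measured by
mollifying the flow or by letting viscosity vanish. G.~Eyink conjectured that
the two procedures agree, and Lopes Filho, Mazzucato and Nussenzveig Lopes
disproved this with a circular vortex having a $1/|x|$ singularity. We give a
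short proof of their theorem. One pointwise identity for the heat flow shows
that the viscous defect of this vortex is $(4t)^{-1}\dive(x/|x|^2)$, which
settles its existence, its support and its mass together. The same identity
gives the Besov bound required by the conjecture. The mass is $\pi/(2t)$,
which corrects the value originally stated.
\end{abstract}

\maketitle
{\it\small Mathematics Subject Classification: 35Q31, 35K05, 76F02}

{\it\small Keywords: Enstrophy defect, vanishing viscosity, heat equation,
radial vorticity}
\tableofcontents

\section{Introduction}

The subject of this note is the dissipation of enstrophy,
$\frac12\int\omega^2\,dx$, by planar incompressible flows of small viscosity.
The theory of Kraichnan and Batchelor \cite{Kr,Ba} predicts that, in turbulent
flow, the rate of this dissipation has a positive inviscid limit. A fixed
initial vorticity of finite enstrophy cannot behave in this way, and so Eyink
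\cite{Ey} turned to vorticities in the Besov space $B^0_{2,\infty}$. He
considered two descriptions of the enstrophy they lose: the limit $Z^V$ of the
viscous dissipation, and the limit $Z^T$ of the flux toward small scales in the
mollified Euler equations. He conjectured that these coincide.

Lopes Filho, Mazzucato and Nussenzveig Lopes showed that they do not
\cite[Theorem 6.1 and Proposition 6.3]{LMN}. Their example is
$\omega_0=\phi(x)/|x|$, with $\phi$ a radial cut-off. Here $Z^T$ is zero by
symmetry, and the work lies in proving that $Z^V$ is a nonzero multiple of
$\delta_0/t$. They do so in stages. An asymptotic analysis of
$\widehat{\omega}_0$ gives the total dissipation, heat kernel estimates confine
every subsequential limit to the origin, and a tightness argument identifies
these limits with one another.

Our aim is to replace all of these stages by a single application of the
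product rule. We write the dissipation as a sum of terms in which every
derivative falls on the test function or on $\phi$. The limit can then be taken
by H\"older's inequality, and it is
\[
Z^V=\frac1{4t}\,\dive\frac{x}{|x|^2}=\frac{\pi}{2t}\,\delta_0 .
\]
This calculation involves no Fourier transform, pointwise kernel estimate or
extraction of subsequences, and it uses no result of \cite{LMN}. The
coefficient stated in \cite{LMN} is $4\pi^3/t$. That value comes from two
factors dropped in Plancherel's formula, see Remark \ref{r:constant}, and the
slip has no bearing on the failure of the conjecture. All our references to
\cite{LMN} are to the preprint of February 2004.

The example, its reduction to the heat equation and the symmetry argument for
$Z^T$ are taken from \cite{LMN}. Our identity is of Rellich--Pohozaev type, and
it rests on the classical Galilean symmetry $x+2s\nabla$ of the heat equation.
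The way we deduce the Besov bound is the easy half of the standard description
of Besov spaces by the heat kernel, see \cite{Tr}. What we add is the use of
these devices to compute the defect. Among later related works, Jeong and Yoneda
\cite{JY} bound the enstrophy dissipation from below for smooth data depending
on viscosity; Li, Yu and Zhu \cite{LYZ} obtain anomalous energy dissipation from
diffusion alone, also with such data; and De Rosa and Marcotullio \cite{DM} test
their enstrophy estimates on radial heat flows. We know of no earlier proof of
the counterexample other than the original one.

There are four further sections. Section 2 contains the definitions and the
facts we need about circular flows. Section 3 contains the identity. The
counterexample is stated and proved in Section 4, and Section 5 comments on the
mechanism behind it.

As for notation, $X_c$ consists of the compactly supported elements of a
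function space $X$, $\D'$ is the space of distributions, and $\delta_0$ is the
unit mass at the origin of $\R^2$. We put $x^\perp=(-x_2,x_1)$ and write
\[
K(x)=\frac{x^\perp}{2\pi|x|^2},\qquad H_s(x)=\frac{1}{4\pi s}\,e^{-|x|^2/(4s)}
\]
for the Biot--Savart and heat kernels. Convolutions act in space only, and
$0<T<\infty$ is arbitrary.

\section{Enstrophy defects and circular flows}

We first recall the two defects and the conjecture, in the whole-plane form
given to them in \cite{LMN}. The vorticity equation is
\begin{equation}\label{e:ns}
\partial_t\omega+\dive(u\,\omega)=\nu\Delta\omega,\qquad u=K*\omega .
\end{equation}
By a weak solution of the Euler equations we mean a distributional solution of
the initial-value problem for \eqref{e:ns} with $\nu=0$, such that $\omega$ is
bounded in $L^{4/3}$ and $u$ is bounded in $L^2+L^\infty$ for $0<t<T$. It is a
\emph{viscosity solution} if it is the weak-$*$ limit in
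$L^\infty((0,T);L^{4/3})$, as $\nu\to0^+$, of solutions $\omega_\nu$ of
\eqref{e:ns} with the same initial vorticity.

Let $j_\epsilon=\epsilon^{-2}j(\cdot/\epsilon)$ be a Friedrichs mollifier,
which we take to be radial, as in \cite[Section 6]{LMN}. A subscript $\epsilon$
on any other function indicates convolution with $j_\epsilon$. The sinks in the
local enstrophy balances for $\omega_\epsilon$ and for $\omega_\nu$ are
\[
Z_\epsilon(\omega)=-\nabla\omega_\epsilon\cdot
\big((u\omega)_\epsilon-u_\epsilon\omega_\epsilon\big),\qquad
Z^\nu(\omega_\nu)=\nu|\nabla\omega_\nu|^2 .
\]

\begin{definition}
The transport and viscous enstrophy defects of a viscosity solution $\omega$ are
\[
Z^T(\omega)=\lim_{\epsilon\to0^+}Z_\epsilon(\omega),\qquad
Z^V(\omega)=\lim_{\nu\to0^+}Z^\nu(\omega_\nu),
\]
provided that the limits exist in $\D'((0,T)\times\R^2)$.
\end{definition}

The part of the conjecture which is at issue reads as follows.

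\begin{conjecture}[Eyink]
If $\omega$ is a viscosity solution and $\omega_\nu\rightharpoonup\omega$
weak-$*$ in $L^2((0,T);B^0_{2,\infty})$, then both defects exist and
$Z^T(\omega)=Z^V(\omega)$.
\end{conjecture}

Call a vector field \emph{circular} if it has the form $F(x)=a(|x|)\,x^\perp$.
By Newton's theorem, the mean of $K(x-\cdot)$ over the circle $|y|=r$ is $K(x)$
for $r<|x|$ and zero for $r>|x|$. Thus a radial vorticity $f\in L^1$, bounded
away from the origin, has the circular velocity
\begin{equation}\label{e:newton}
(K*f)(x)=K(x)\int_{|y|<|x|}f(y)\,dy .
\end{equation}

\begin{lemma}\label{l:circ}
If $F\in L^1_{\mathrm{loc}}$ is circular, then $\dive F=0$ in $\D'(\R^2)$ and
$x\cdot F_\epsilon(x)=0$ for every $x$.
\end{lemma}

\begin{proof}
For a test function $\varphi$ we have
$F\cdot\nabla\varphi=a(|x|)\,\partial_\theta\varphi$, which has mean zero on
each circle about the origin. For $x\ne0$, the integrand in
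\[
x\cdot F_\epsilon(x)=\int j_\epsilon(x-y)\,a(|y|)\;x\cdot y^\perp\,dy
\]
changes sign when $y$ is reflected across the line $\R x$.
\end{proof}

\section{An identity for the heat flow}

In this section we express the dissipation of a heat flow through products of
heat flows. No symmetry is needed.

\begin{lemma}\label{l:id}
Let $f\in L^1_c(\R^2)$, put $V=xf$, and suppose that the distribution
$g=\dive V-f$ belongs to $L^1$. For $s>0$ let $w_s=H_s*f$, $V_s=H_s*V$ and
$g_s=H_s*g$. Then
\begin{equation}\label{e:id}
4s\,|\nabla w_s|^2=\dive(w_sV_s)-2w_sg_s+s\Delta(w_s^2).
\end{equation}
Consequently,
\begin{equation}\label{e:mass}
s\,\|\nabla w_s\|_{L^2}^2=-\frac12\int w_sg_s\,dx
\le\frac12\,\|f\|_{L^1}\|g\|_{L^\infty}.
\end{equation}
\end{lemma}

\begin{proof}
Integrating $2s\nabla H_s(x-y)=(y-x)H_s(x-y)$ against $f(y)$ gives
\[
V_s=x\,w_s+2s\nabla w_s .
\]
Hence $g_s=\dive V_s-w_s=w_s+x\cdot\nabla w_s+2s\Delta w_s$, and therefore
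\begin{align*}
\dive(w_sV_s)&=\dive(x\,w_s^2)+s\Delta(w_s^2),\\
2w_sg_s&=\dive(x\,w_s^2)+4s\,w_s\Delta w_s .
\end{align*}
The right side of \eqref{e:id} is thus
$2s\Delta(w_s^2)-4s\,w_s\Delta w_s=4s|\nabla w_s|^2$.

Since $f$, $V$ and $g$ have compact support, $w_s$, $V_s$ and $g_s$ are Schwartz
functions. Integrating \eqref{e:id} over the plane gives the equality in
\eqref{e:mass}. The inequality holds because convolution with $H_s$ does not
increase $L^p$ norms.
\end{proof}

\section{The counterexample}

We now fix a radial function $\phi\in C^\infty_c(\R^2)$ with $\phi(0)=1$, and set
\begin{equation}\label{e:data}
\omega_0(x)=\frac{\phi(x)}{|x|},\qquad \omega_\nu(\cdot,t)=H_{\nu t}*\omega_0 .
\end{equation}
This includes the data of \cite{LMN}, where $\phi$ is also required to be
supported in the unit disk and to equal $1$ for $|x|<1/2$. Clearly
$\omega_0\in L^{2,\infty}\cap L^p$ for $1\le p<2$.

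By \eqref{e:newton}, the velocity $u=K*\omega_0$ is circular and
$|u|\le\|\phi\|_{L^\infty}$. So $u\omega_0$ is an integrable circular field, and
Lemma \ref{l:circ} shows that $\omega_0$ is a steady weak solution of the Euler
equations. The nonlinear term vanishes in the same way for the radial function
$\omega_\nu$, which therefore solves \eqref{e:ns}. As $H_s$ is an approximate
identity,
\begin{equation}\label{e:strong}
\sup_{0<t<T}\|\omega_\nu(\cdot,t)-\omega_0\|_{L^{4/3}}\to0
\quad\text{as }\nu\to0^+ .
\end{equation}
Thus $\omega_0$ is a viscosity solution.

\begin{theorem}\label{t:main}
Both enstrophy defects of $\omega_0$ exist, and
\[
Z^T(\omega_0)=0,\qquad Z^V(\omega_0)=\frac{\pi}{2t}\,\delta_0 .
\]
Moreover, for each fixed $t>0$, as $\nu\to0^+$,
\[
Z^\nu(\omega_\nu)\to\frac{\pi}{2t}\,\delta_0\ \text{ in }\D'(\R^2),\qquad
\|Z^\nu(\omega_\nu)\|_{L^1(\R^2)}\to\frac{\pi}{2t}.
\]
\end{theorem}

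\begin{proof}
The function $j_\epsilon*\omega_0$ is radial, so its gradient is parallel to
$x$. By Lemma \ref{l:circ}, both $u_\epsilon$ and $(u\omega_0)_\epsilon$ are
orthogonal to $x$. Hence $Z_\epsilon(\omega_0)=0$ for every $\epsilon$.

For the viscous defect we apply Lemma \ref{l:id} to $f=\omega_0$. Since
$\dive(x/|x|)=1/|x|$ in $\D'(\R^2)$, we have
\[
V=\phi\,\frac{x}{|x|},\qquad g=\nabla\phi\cdot\frac{x}{|x|},
\]
and both are bounded and compactly supported. Let $s\to0^+$. Then
$w_s\to\omega_0$ in $L^{4/3}$, while $V_s\to V$ and $g_s\to g$ in $L^4$. By
H\"older's inequality,
\[
w_sV_s\to\omega_0V\quad\text{and}\quad w_sg_s\to\omega_0\,g\quad\text{in }L^1 .
\]
By Young's inequality,
\[
\|s\,w_s^2\|_{L^1}\le s\,\|H_s\|_{L^{4/3}}^2\|\omega_0\|_{L^{4/3}}^2
=Cs^{1/2}\to0 .
\]
It follows from \eqref{e:id} that $4s|\nabla w_s|^2$ converges in $\D'(\R^2)$ to
\begin{equation}\label{e:limit}
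\begin{aligned}
\dive(\omega_0V)-2\omega_0\,g
&=\dive\Big(\phi^2\frac{x}{|x|^2}\Big)-\nabla(\phi^2)\cdot\frac{x}{|x|^2}\\
&=\phi^2\dive\frac{x}{|x|^2}=2\pi\delta_0 .
\end{aligned}
\end{equation}
Pairing this identity between compactly supported distributions with the
constant $1$ gives $\int\omega_0\,g\,dx=-\pi$, so that
$s\|\nabla w_s\|_{L^2}^2\to\pi/2$ by \eqref{e:mass}. Since
\[
Z^\nu(\omega_\nu)(\cdot,t)=\frac st\,|\nabla w_s|^2\quad\text{with }s=\nu t,
\]
both assertions at fixed time are proved. Finally, \eqref{e:mass} gives
$\|Z^\nu(\omega_\nu)(\cdot,t)\|_{L^1}\le C/t$ for all $\nu$ and $t$. Dominated
convergence in $t$ then yields the limit in $\D'((0,T)\times\R^2)$.
\end{proof}

\begin{remark}\label{r:constant}
The Fourier computation of \cite{LMN}, once corrected, confirms the constant.
With $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, it is shown there that
$|\xi|\,|\widehat\omega_0(\xi)|$ is bounded and tends to $2\pi$ at infinity. In
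this normalization Plancherel's formula reads
\[
\|Z^\nu(\omega_\nu)\|_{L^1}=\frac{\nu}{(2\pi)^2}\int
e^{-2\nu t|\xi|^2}\,|\xi|^2|\widehat\omega_0(\xi)|^2\,d\xi ,
\]
and the limit is $\int e^{-2t|\eta|^2}d\eta=\pi/(2t)$. The first display in the
proof of \cite[Proposition 6.2]{LMN} lacks the factor $(2\pi)^{-2}$ and the $2$
in the exponent. This multiplies the answer by $8\pi^2$ and produces $4\pi^3/t$.
\end{remark}

It remains to place the example within the scope of the conjecture. We use the
Littlewood--Paley norm
\[
\|f\|_{B^0_{2,\infty}}=\sup_{k\ge0}\|\psi_k*f\|_{L^2},
\]
where $\psi_0$ is a Schwartz function and, for $k\ge1$,
$\widehat{\psi}_k(\xi)=\widehat\psi(2^{-k}\xi)$ with $\widehat\psi$ smooth and
supported in $\{1/2\le|\xi|\le2\}$. The space $B^0_{2,\infty}$ is the dual of
$B^0_{2,1}$, in which the Schwartz functions are dense \cite[Section 6.2]{BL}.
Weak-$*$ convergence in $L^q((0,T);B^0_{2,\infty})$ refers to the pairing with
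$L^{q'}((0,T);B^0_{2,1})$.

\begin{proposition}\label{p:besov}
The vorticity $\omega_0$ lies in $B^0_{2,\infty}$, and
$\omega_\nu\rightharpoonup\omega_0$ weak-$*$ in
$L^\infty((0,T);B^0_{2,\infty})$, hence also in $L^2((0,T);B^0_{2,\infty})$.
\end{proposition}

\begin{proof}
We have $\|\psi_0*\omega_0\|_{L^2}\le\|\psi_0\|_{L^2}\|\omega_0\|_{L^1}$. For
$k\ge1$ take $s=4^{-k}$. Because of its support, $\widehat\psi$ satisfies
$|\widehat\psi(\eta)|\le C|\eta|e^{-|\eta|^2}$, that is,
$|\widehat\psi_k|\le C\sqrt s\,|\widehat{\nabla H_s}|$. Plancherel's theorem and
\eqref{e:mass} give
\[
\|\psi_k*\omega_0\|_{L^2}^2\le C^2s\,\|\nabla w_s\|_{L^2}^2
\le C^2\|\omega_0\|_{L^1}\|\nabla\phi\|_{L^\infty}.
\]
So $\omega_0\in B^0_{2,\infty}$. Convolution with $H_{\nu t}$ increases none of
these $L^2$ norms, and hence $\omega_\nu(\cdot,t)$ is bounded in
$B^0_{2,\infty}$ uniformly in $\nu$ and $t$. It is therefore enough to test the
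convergence on a dense subset of $L^1((0,T);B^0_{2,1})$. For simple functions of
$t$ with Schwartz values, it follows from \eqref{e:strong}.
\end{proof}

Theorem \ref{t:main} and Proposition \ref{p:besov} together disprove the
conjecture.

\section{Conclusions}

The proof suggests a way to read the discrepancy between the two defects. The
passage to the limit in \eqref{e:id} used only that $f\in L^{4/3}_c$ and that
$xf$ and $g=f+x\cdot\nabla f$ belong to $L^4$. For every such $f$, radial or
not, and every $t>0$, it gives
\[
\lim_{\nu\to0^+}\nu\,|\nabla H_{\nu t}*f|^2
=\frac1{4t}\Big[\dive(xf^2)-2f\,(f+x\cdot\nabla f)\Big]
\quad\text{in }\D'(\R^2).
\]
The bracket vanishes for smooth $f$, so it measures the failure of the chain
rule along the dilation field $x$. The transport defect was designed to measure
the failure of the chain rule along the velocity $u$. In the example, $u$ turns
around the singularity and carries no enstrophy across any circle centered
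there, whereas the flux of $x\,\omega_0^2$ through such a circle tends to $2\pi$
as the circle shrinks.

Like the original argument, ours applies to the Navier--Stokes equations only
because the nonlinear term vanishes. It leaves open whether $Z^V$ exists for a
singularity $a(\theta)/|x|$ with $a$ not constant, where transport and diffusion
interact.

\end{document}
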